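\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Approximation by $p$-adic algebraic numbers]{A short proof of the Khintchine-type theorem for $p$-adic algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

Fix a prime $p$ and an integer $n\ge1$. Let $\mu$ be the Haar measure on $\QQ_p$ with $\mu(\ZZ_p)=1$. By a \emph{disc} we mean a set $a+p^k\ZZ_p$ with $a\in\ZZ_p$ and $k\ge0$. Its measure and its diameter both equal $p^{-k}$, and any two discs are disjoint or nested.

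The integer polynomials of degree at most $n$ form a group $\P_n$, which we identify with $\ZZ^{n+1}\subset\RR^{n+1}$. The height $H(P)$ is the largest absolute value of a coefficient of $P$. We write $\AA_{p,n}$ for the set of $\alpha\in\QQ_p$ of degree exactly $n$ over $\QQ$, and $H(\alpha)$ for the height of the minimal polynomial $P_\alpha$ of $\alpha$ over $\ZZ$. Constants implied by $\ll$, $\gg$ and $O$ depend only on $n$ and $p$. The letter $\Psi$ always denotes a positive non-increasing function on $(0,\infty)$.

Sprind\v zuk \cite{Spr} settled Mahler's conjecture over both $\RR$ and $\QQ_p$. Over $\RR$, Bernik \cite{Bernik} and Beresnevich \cite{Ber} refined this to a zero--full law governed by the series
\begin{equation}\label{e:sum}
\sum_{h=1}^\infty\Psi(h).
\end{equation}
The $p$-adic law consists of the next two theorems, due to Beresnevich, Bernik and Kovalevskaya \cite{BBK}. Our purpose is to give a short and elementary proof of both.

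\begin{theorem}\label{thm1}
Denote by $M_n(\Psi)$ the set of those $\omega\in\QQ_p$ for which infinitely many non-zero $P\in\P_n$ satisfy
\begin{equation}\label{e:poly}
|P(\omega)|_p<H(P)^{-n}\Psi(H(P)).
\end{equation}
This set is null if \eqref{e:sum} converges, and its complement is null if \eqref{e:sum} diverges.
\end{theorem}

\begin{theorem}\label{thm2}
Denote by $\AA_{p,n}(\Psi)$ the set of those $\omega\in\QQ_p$ for which infinitely many $\alpha\in\AA_{p,n}$ satisfy
\begin{equation}\label{e:alg}
|\omega-\alpha|_p<H(\alpha)^{-n}\Psi(H(\alpha)).
\end{equation}
This set is null if \eqref{e:sum} converges, and its complement is null if \eqref{e:sum} diverges.
\end{theorem}

The difficulty lies in the polynomials whose derivative at $\omega$ is small. In \cite{BBK} they are handled by a case analysis of the distances between their roots, which rests on Sprind\v zuk's theorem and on several further results. Mohammadi and Salehi Golsefidy \cite{MS} later extended Theorem~\ref{thm1} to non-degenerate analytic manifolds; see also \cite{DG}. Following \cite{BKM}, they use the quantitative non-divergence estimate of Kleinbock and Margulis \cite{KM}, in the $S$-arithmetic form of Kleinbock and Tomanov \cite{KT}. That estimate is proved by an induction over flags of sublattices. Both treatments obtain the divergence case from the theory of regular systems.

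The proof below differs from these in two places. First, the small derivative is dealt with by one extremal choice: given $\omega$, take the largest disc around it on which some sublattice has small determinant (Section~\ref{s:small}). This needs no induction, no flags and no information about roots. Second, the divergence case is obtained by packing disjoint discs into $\ZZ_p$ (Section~\ref{s:red2}). This needs no quasi-independence estimate, zero--one law or density theorem, so the measure estimates are required only on $\ZZ_p$ as a whole. We quote only textbook facts, chiefly Minkowski's second theorem and Hensel's lemma.

The other ingredients are borrowed. Splitting by the size of the derivative goes back to \cite{Bernik}, and Proposition~\ref{p:large} is a version of \cite[Proposition~1]{BBK} with the same underlying idea. The statement of Proposition~\ref{p:small} is covered by the estimates of \cite{MS}; only its proof is offered as new. That proof combines Sprind\v zuk's notion of an essential domain with determinants of sublattices and Lagrange interpolation, used as in \cite{KM,KT}. It also uses the inequality for the determinants of a sum and an intersection, with weights quadratic in the dimension, as in Eskin, Margulis and Mozes \cite[\S5]{EMM}. The closest work in this respect is de Saxc\'e's proof of non-divergence \cite{Sax}, which uses Harder--Narasimhan filtrations. Proposition~\ref{p:root} is the construction of Davenport and Schmidt \cite{DS}; see \cite{Teu} for its $p$-adic use and \cite{Bug} for its metric use. Discarding discs that meet earlier ones is a familiar device in the theory of ubiquity \cite{BDV}.

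\section{\bf Reduction of Theorem~\ref{thm1}}\label{s:red1}

From now on $Q\in\{p^2,p^4,p^6,\dots\}$ and $0<\delta\le1$. Let $E(\delta,Q)$ be the set of $\omega\in\ZZ_p$ for which some non-zero $P\in\P_n$ satisfies
\[
H(P)\le Q,\qquad |P(\omega)|_p\le\delta Q^{-n-1}.
\]
Define $E_1(\delta,Q)$ and $E_2(\delta,Q)$ by adding the conditions $|P'(\omega)|_p>Q^{-1/2}$ and $|P'(\omega)|_p\le Q^{-1/2}$ respectively.

\begin{proposition}\label{p:large}
We have $\mu(E_1(\delta,Q))\le3^{n+1}\delta$.
\end{proposition}

\begin{proposition}\label{p:small}
We have $\mu(E_2(1,Q))\ll Q^{-\eta}$ for some $\eta=\eta(n)>0$.
\end{proposition}

Since $E_2(\delta,Q)\subset E_2(1,Q)$, the two propositions give
\begin{equation}\label{e:main}
\mu(E(\delta,Q))\le3^{n+1}\delta+O(Q^{-\eta}).
\end{equation}

We shall use two simple remarks. By Cauchy's condensation test, for any $R>1$ and $C>0$ the series \eqref{e:sum} converges if and only if $\sum_tR^t\Psi(CR^t)$ does. Also, the map $\omega\mapsto1/\omega$ preserves null sets, because on each sphere $|\omega|_p=p^k$ it multiplies distances by a constant.

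\begin{proof}[Proof of the convergence part of Theorem~\ref{thm1} modulo Propositions~\ref{p:large} and~\ref{p:small}]
Put $Q_t=p^{2t}$ and $\delta_t=p^{2n+2}Q_{t-1}\Psi(Q_{t-1})$. Then $\sum\delta_t<\infty$, and in particular $\delta_t\le1$ for large $t$. A solution of \eqref{e:poly} with $Q_{t-1}<H(P)\le Q_t$ satisfies $|P(\omega)|_p<\delta_tQ_t^{-n-1}$. So each point of $M_n(\Psi)\cap\ZZ_p$ lies in infinitely many of the sets $E(\delta_t,Q_t)$. By \eqref{e:main} and the Borel--Cantelli lemma, such points form a null set.

If $\omega\in M_n(\Psi)$ and $|\omega|_p>1$, then $1/\omega\in M_n(\Psi)\cap\ZZ_p$. Indeed, $P^*(x)=x^nP(1/x)$ has the same height as $P$, and $|P^*(1/\omega)|_p\le|P(\omega)|_p$. Hence all of $M_n(\Psi)$ is null.
\end{proof}

\begin{proof}[Proof of the divergence part of Theorem~\ref{thm1} modulo Theorem~\ref{thm2}]
Let $k\ge0$ and $|\omega|_p\le p^k$. All but finitely many solutions of \eqref{e:alg} satisfy $|\omega-\alpha|_p\le1$, and for these
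\[
|P_\alpha(\omega)|_p=|P_\alpha(\omega)-P_\alpha(\alpha)|_p\le p^{kn}|\omega-\alpha|_p.
\]
Therefore, for every $\Psi$,
\begin{equation}\label{e:incl}
\AA_{p,n}(\Psi)\cap p^{-k}\ZZ_p\subset M_n(p^{kn}\Psi).
\end{equation}
If \eqref{e:sum} diverges, apply Theorem~\ref{thm2} and \eqref{e:incl} to $p^{-kn}\Psi$. This shows that $M_n(\Psi)$ contains almost all of $p^{-k}\ZZ_p$, for every $k$.
\end{proof}

\section{\bf Reduction of Theorem~\ref{thm2}}\label{s:red2}

The convergence part of Theorem~\ref{thm2} follows at once from \eqref{e:incl} and the convergence part of Theorem~\ref{thm1}. For the divergence part we need a supply of algebraic numbers.

\begin{proposition}\label{p:root}
Let $\delta\le1$ be a power of $p$ and let $\omega\in\ZZ_p\setminus E(\delta,Q)$. Then some $\alpha\in\AA_{p,n}$ satisfies
\[
|\omega-\alpha|_p\le\delta Q^{-n-1},\qquad H(\alpha)\le9p(n+1)\delta^{-1}Q.
\]
\end{proposition}

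\begin{proof}[Proof of the divergence part of Theorem~\ref{thm2} modulo Propositions~\ref{p:large}--\ref{p:root}]
Fix $0<\ve<1/3$. Choose a power $\delta$ of $p$ with $3^{n+1}\delta<\ve$, and a power $R>1$ of $p^2$ with $R^{n+1}-1\ge1/\ve$. Put
\[
q_t=\delta^{-1}R^{(n+1)t},\qquad h_t=9p(n+1)\delta^{-1}R^t.
\]
Let $\rho_t$ be the largest power of $p$ that is less than $\min\{q_t^{-1},h_t^{-n}\Psi(h_t)\}$. Up to constants independent of $t$, the product $q_t\rho_t$ is at least $\min\{1,R^t\Psi(h_t)\}$. Hence
\begin{equation}\label{e:div}
\sum_tq_t\rho_t=\infty.
\end{equation}

A \emph{cell} of level $t$ is any of the $q_t$ discs of diameter $1/q_t$. A \emph{target} of level $t$ is a disc of diameter $\rho_t$ containing some $\alpha\in\AA_{p,n}$ with $H(\alpha)\le h_t$. Such an $\alpha$ satisfies \eqref{e:alg} for every $\omega$ in the target. By Proposition~\ref{p:root}, a cell of level $t$ contains a target of level $t$ unless it lies inside $E(\delta,R^t)$. By \eqref{e:main}, for large $t$ at most $\ve q_t$ cells are exceptional in this way.

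Let $\tau$ be large, and let $G_\tau$ be the union of all targets of levels $t\ge\tau$. We claim that $\mu(G_\tau)\ge1-3\ve$. Suppose not. For $t=\tau,\tau+1,\dots$ in turn, select one target of level $t$ in each non-exceptional cell of level $t$ that meets no target selected at an earlier level. The selected targets are pairwise disjoint.

A cell that meets an earlier selected target either lies in it or contains it. Cells of the first kind lie in $G_\tau$, so there are at most $(1-3\ve)q_t$ of them. The number of cells of the second kind is at most the number of targets selected earlier, which is at most $\sum_{s<t}q_s\le\ve q_t$. Thus at least $\ve q_t$ targets are selected at level $t$. It follows that $\ve\sum_{t\ge\tau}q_t\rho_t\le\mu(\ZZ_p)=1$. This contradicts \eqref{e:div} and proves the claim.

The sets $G_\tau$ decrease, so their intersection has measure at least $1-3\ve$. Since $\rho_t\to0$, every transcendental point of the intersection belongs to $\AA_{p,n}(\Psi)$. As $\ve$ is arbitrary, $\AA_{p,n}(\Psi)$ contains almost all of $\ZZ_p$.

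Finally, let $k\ge1$. By what we have proved, $1/\omega\in\AA_{p,n}(p^{-2k}\Psi)$ for almost every $\omega$ with $|\omega|_p=p^k$. All but finitely many of the corresponding approximations $\alpha$ to $1/\omega$ have $|\alpha|_p=p^{-k}$. For these, $1/\alpha$ has the same degree and height as $\alpha$, and $|\omega-1/\alpha|_p=p^{2k}|1/\omega-\alpha|_p$. Hence $\omega\in\AA_{p,n}(\Psi)$.
\end{proof}

\section{\bf Proof of Proposition~\ref{p:large}}

Put $r=Q^{1/2}$ and $\theta=\delta Q^{-n-1}$. Fix $f=a_nx^n+\dots+a_1x\in\P_n$ with $H(f)\le Q$, and a disc $D$ of diameter $1/r$ containing a point where $|f'|_p>1/r$. As $f$ has integer coefficients, $|f'|_p$ has a constant value $\lambda\in(1/r,1]$ on $D$, and Taylor's formula gives
\[
|f(x)-f(y)|_p=\lambda|x-y|_p\qquad(x,y\in D).
\]
So, for each integer $a_0$, the solutions $\omega\in D$ of $|f(\omega)+a_0|_p\le\theta$ form a set of diameter, and hence of measure, at most $\theta/\lambda$.

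If solutions exist for both $a_0$ and $a_0'$, then $|a_0-a_0'|_p\le\max\{\theta,\lambda/r\}=\lambda/r$. Thus $a_0\equiv a_0'$ modulo $r/\lambda$. Since $r/\lambda<Q$, at most $2Q\lambda/r+1\le3Q\lambda/r$ values $a_0\in[-Q,Q]$ occur. The pair $(f,D)$ therefore contributes at most $3Q\theta/r$ to $\mu(E_1(\delta,Q))$. There are at most $(3Q)^nr$ pairs, so the total is at most $(3Q)^{n+1}\theta=3^{n+1}\delta$.\qed

\section{\bf Auxiliary statements}

Call a function on $\ZZ_p$ \emph{admissible} if it has the form $c\max_i|f_i(\omega)|_p$, where $c>0$ and the $f_i\in\QQ_p[x]$ are finitely many polynomials of degree less than $2n$. Admissible functions are continuous.

\begin{lemma}\label{l:lagrange}
Let $F$ be admissible, $K\ge1$ and $u>0$. If $F\ge Ku$ at some point of a disc $D$, then
\[
\mu\{\omega\in D:F(\omega)<u\}\le2nK^{-1/(2n)}\mu(D).
\]
\end{lemma}

\begin{proof}
Keeping only the $f_i$ that is largest at the given point, we may assume that $F=c|f|_p$. Suppose that the set in question has measure $s>0$. It cannot be covered by fewer than $2n$ sets of diameter at most $s/(2n)$. So it contains points $x_1,\dots,x_{2n}$ at mutual distances greater than $s/(2n)$. Lagrange's formula
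\[
f(\omega)=\sum_if(x_i)\prod_{j\ne i}\frac{\omega-x_j}{x_i-x_j}
\]
now shows that $F<u\,(2n\mu(D)/s)^{2n}$ throughout $D$. Hence $K<(2n\mu(D)/s)^{2n}$.
\end{proof}

Put $q=Q^{n+1}$ and $r=Q^{1/2}$. For $\omega\in\ZZ_p$ consider the lattice
\[
\Lambda_\omega=\{P\in\P_n:\ |P(\omega)|_p\le1/q,\ \ |P'(\omega)|_p\le1/r\}.
\]
A \emph{subspace} will always mean a linear subspace of $\RR^{n+1}$ spanned by integer vectors. For a subspace $W$, let $d_W(\omega)$ be the Euclidean determinant (covolume) of the lattice $W\cap\Lambda_\omega$ in $W$, with $d_{\{0\}}=1$.

\begin{lemma}\label{l:det}
Let $U$ and $W$ be subspaces.
\begin{enumerate}
\item[(i)] The function $d_W$ is admissible.
\item[(ii)] We have $d_{U\cap W}\,d_{U+W}\le d_U\,d_W$ everywhere on $\ZZ_p$.
\item[(iii)] If $W\ne\{0\}$, then $d_W(a)\gg q$ for some $a\in\ZZ_p$. If $W=\RR^{n+1}$, then $d_W=qr$ identically.
\end{enumerate}
\end{lemma}

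\begin{proof}
(i) Let $P_1,\dots,P_k$ be a basis of $W\cap\P_n$. The lattice $W\cap\Lambda_\omega$ is the kernel of the map
\[
W\cap\P_n\to\ZZ_p/q\ZZ_p\times\ZZ_p/r\ZZ_p,\qquad P\mapsto(P(\omega),P'(\omega)).
\]
The image has order $qr/[\ZZ_p^2:L]$, where $L$ is the $\ZZ_p$-module spanned by the columns of
\[
\begin{pmatrix}q&0&P_1(\omega)&\cdots&P_k(\omega)\\0&r&P_1'(\omega)&\cdots&P_k'(\omega)\end{pmatrix}.
\]
By the theorem on elementary divisors, $[\ZZ_p^2:L]^{-1}=\max_i|f_i(\omega)|_p$, where the $f_i(\omega)$ are the $2\times2$ minors of this matrix. They are polynomials in $\omega$ of degree less than $2n$, and
\[
d_W(\omega)=qr\det(W\cap\P_n)\max_i|f_i(\omega)|_p.
\]

(ii) Let $\pi$ be the orthogonal projection with kernel $U\cap W$. For a subspace $X\supset U\cap W$ put $\Gamma_X=\pi(X\cap\Lambda_\omega)$, so that $d_X(\omega)=d_{U\cap W}(\omega)\det\Gamma_X$. The sum $\Gamma_U+\Gamma_W$ is direct and has finite index in $\Gamma_{U+W}$. Hadamard's inequality gives $\det\Gamma_{U+W}\le\det\Gamma_U\det\Gamma_W$. Multiply this by $d_{U\cap W}(\omega)^2$.

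(iii) A non-zero polynomial in $W$ has at most $n$ roots. So for some $a\in\{0,1,\dots,n\}$ the linear form $P\mapsto P(a)$ does not vanish identically on $W$. This form has norm $\ll1$ and maps $\Lambda_a$ into $q\ZZ$. Take a basis of $W\cap\Lambda_a$ in which the form kills every vector but the last. The last vector is then at distance $\gg q$ from the span of the others. The others are integer vectors, so they generate a lattice of determinant at least $1$. Hence $d_W(a)\gg q$.

If $W=\RR^{n+1}$, the map in (i) is onto, since it sends $1$ to $(1,0)$ and $x$ to $(\omega,1)$. So $d_W=qr$.
\end{proof}

\section{\bf Proof of Proposition~\ref{p:small}}\label{s:small}

Define $K$ by $K^{2(n+1)^2+1}=Q^{1/2}$, and put $\sigma=2nK^{-1/(2n)}$. It suffices to show that $\mu(E_2(1,Q))\le(n+1)p\sigma$ when $Q$ is large in terms of $n$ and $p$. In particular we may assume that $p\sigma<1$, and so $\sigma<1/2$.

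To a subspace $W$ of dimension $k$ attach the admissible function
\[
F_W=Q^{-k}K^{-2k^2}d_W.
\]
Thus $F_{\{0\}}=1$. For large $Q$ these functions have three properties.
\begin{enumerate}
\item[(a)] \emph{If $\omega\in E_2(1,Q)$, then $F_W(\omega)<1$ for some $W$.} Indeed, $\Lambda_\omega$ contains a non-zero $P$ with $H(P)\le Q$, and the line $W=\RR P$ has $F_W(\omega)\le\sqrt{n+1}\,K^{-2}$.
\item[(b)] \emph{If $W\ne\{0\}$, then $F_W\ge K$ somewhere on $\ZZ_p$.} Indeed, Lemma~\ref{l:det}(iii) gives $F_W=K$ when $k=n+1$, and $F_W(a)\gg Q^{1/2}K$ when $1\le k\le n$.
\item[(c)] \emph{If $U\ne W$ and $\dim U=\dim W$, then $F_{U\cap W}F_{U+W}\le K^{-4}F_UF_W$.} Indeed, $U\cap W$ and $U+W$ have dimensions $k-j$ and $k+j$ with $j\ge1$. Now use Lemma~\ref{l:det}(ii) and $(k-j)^2+(k+j)^2\ge2k^2+2$.
\end{enumerate}

For $W\ne\{0\}$, a \emph{$W$-disc} is a maximal disc on which $F_W<K$. Let $D$ be a $W$-disc. By (b) we have $D\ne\ZZ_p$. By maximality, the disc of measure $p\mu(D)$ containing $D$ has a point where $F_W\ge K$. Lemma~\ref{l:lagrange}, applied to that disc with $u=1$, gives
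\begin{equation}\label{e:thin}
\mu\{\omega\in D:F_W(\omega)<1\}\le p\sigma\mu(D).
\end{equation}

Call the pair $(W,D)$ \emph{essential} if there is no subspace $U\ne W$ of the same dimension as $W$ with $F_U<K$ throughout $D$. Two different essential pairs $(W,D)$ and $(W',D')$ with $\dim W=\dim W'$ have disjoint discs. For otherwise $D\subset D'$, say; then $W'=W$ because $(W,D)$ is essential, and $D'=D$ because $D$ is maximal. There are $n+1$ possible dimensions, so
\begin{equation}\label{e:disjoint}
\sum_{(W,D)\text{ essential}}\mu(D)\le n+1.
\end{equation}
In view of \eqref{e:thin} and \eqref{e:disjoint}, it remains to prove the following.

\medskip
\noindent\emph{For each $\omega\in E_2(1,Q)$ there is an essential pair $(W,D)$ with $\omega\in D$ and $F_W(\omega)<1$.}
\medskip

Consider the discs $B\ni\omega$ for which there is a subspace $W$, of any dimension, with $F_W<1$ throughout $B$. Such discs exist by (a) and continuity. Take the \emph{largest} of them, together with a corresponding $W$. Clearly $W\ne\{0\}$. Let $D$ be the $W$-disc containing $B$. Since $p\sigma<1$, inequality \eqref{e:thin} shows that $D$ is strictly larger than $B$.

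Suppose that $(W,D)$ is not essential, and let $U$ be as in the definition. By (c), we have $F_{U\cap W}F_{U+W}<K^{-2}$ throughout $D$. So for $X=U\cap W$ or for $X=U+W$, the inequality $F_X<1/K$ holds on at least half of $D$. As $\sigma<1/2$, Lemma~\ref{l:lagrange} with $u=1/K$ forces $F_X<1$ on the whole of $D$. This contradicts the choice of $B$. Hence $(W,D)$ is essential, and the proposition is proved.\qed

\section{\bf Proof of Proposition~\ref{p:root}}

We use the following forms of two classical results.

\emph{Minkowski's second theorem} \cite[Chapter~VIII]{Cas}: a lattice $\Gamma$ of full rank in $\RR^{n+1}$ contains $n+1$ linearly independent vectors whose supremum norms have product at most $\det\Gamma$.

\emph{Hensel's lemma}: if $P\in\ZZ[x]$ and $\omega\in\ZZ_p$ satisfy $|P(\omega)|_p<1=|P'(\omega)|_p$, then $P$ has a root $\alpha\in\ZZ_p$ with $|\omega-\alpha|_p=|P(\omega)|_p$.

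In this section put $q=\delta^{-1}Q^{n+1}$, a positive power of $p$. The lattice
\[
\Gamma=\{P\in\P_n:|P(\omega)|_p\le1/q\}
\]
has determinant $q$. Since $\omega\notin E(\delta,Q)$, all its non-zero vectors have height greater than $Q$. By Minkowski's theorem it therefore contains $n+1$ independent vectors of height at most $q/Q^n=\delta^{-1}Q$. Rounding coordinates with respect to these vectors, we see that for any integer $m\ge1$ each coset of $m\Gamma$ in $\Gamma$ has an element of height at most $m(n+1)\delta^{-1}Q$.

Choose $\ell\in\{2,3\}$ different from $p$, and an integer $a$ with $|\omega-a|_p\le1/q$. The polynomial $q(x^n+\ell)+\ell^2(x-a)$ belongs to $\Gamma$. Its coset modulo $p\ell^2\Gamma$ contains a polynomial $P\in\Gamma$ with $H(P)\le9p(n+1)\delta^{-1}Q$, and
\[
P\equiv q(x^n+\ell)\pmod{\ell^2},\qquad P\equiv\ell^2(x-a)\pmod p.
\]
By the first congruence and Eisenstein's criterion, $P$ has degree $n$ and is irreducible over $\QQ$. By the second, $|P'(\omega)|_p=1$. Hensel's lemma gives a root $\alpha\in\ZZ_p$ of $P$ with $|\omega-\alpha|_p\le1/q$. This root has degree exactly $n$, and $H(\alpha)\le H(P)$ because $P$ is an integer multiple of $P_\alpha$.\qed

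\begin{thebibliography}{99}

\bibitem{Ber}
V.~Beresnevich, \emph{On approximation of real numbers by real algebraic numbers}, Acta Arith. \textbf{90} (1999), 97--112.

\bibitem{BBK}
V.~V.~Beresnevich, V.~I.~Bernik and E.~I.~Kovalevskaya, \emph{On approximation of $p$-adic numbers by $p$-adic algebraic numbers}, J. Number Theory \textbf{111} (2005), 33--56; arXiv:0802.1925.

\bibitem{BDV}
V.~Beresnevich, D.~Dickinson and S.~Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~846.

\bibitem{Bernik}
V.~I.~Bernik, \emph{On the exact order of approximation of zero by values of integral polynomials} (in Russian), Acta Arith. \textbf{53} (1989), 17--28.

\bibitem{BKM}
V.~Bernik, D.~Kleinbock and G.~A.~Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Internat. Math. Res. Notices (2001), no.~9, 453--486.

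\bibitem{Bug}
Y.~Bugeaud, \emph{Approximation by algebraic integers and Hausdorff dimension}, J. London Math. Soc. (2) \textbf{65} (2002), 547--559.

\bibitem{Cas}
J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem{DG}
S.~Datta and A.~Ghosh, \emph{$S$-arithmetic inhomogeneous Diophantine approximation on manifolds}, arXiv:1801.08848.

\bibitem{DS}
H.~Davenport and W.~M.~Schmidt, \emph{Approximation to real numbers by algebraic integers}, Acta Arith. \textbf{15} (1969), 393--416.

\bibitem{EMM}
A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem{KM}
D.~Y.~Kleinbock and G.~A.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

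\bibitem{KT}
D.~Kleinbock and G.~Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. \textbf{82} (2007), 519--581.

\bibitem{MS}
A.~Mohammadi and A.~Salehi Golsefidy, \emph{Simultaneous Diophantine approximation in non-degenerate $p$-adic manifolds}, Israel J. Math. \textbf{188} (2012), 231--258.

\bibitem{Sax}
N.~de Saxc\'e, \emph{Non-divergence in the space of lattices}, Groups Geom. Dyn. \textbf{17} (2023), 993--1003.

\bibitem{Spr}
V.~G.~Sprind\v zuk, \emph{Mahler's problem in metric number theory}, Transl. Math. Monogr., vol.~25, Amer. Math. Soc., Providence, RI, 1969.

\bibitem{Teu}
O.~Teuli\'e, \emph{Approximation d'un nombre $p$-adique par des nombres alg\'ebriques}, Acta Arith. \textbf{102} (2002), 137--155.

\end{thebibliography}

\end{document}
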